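\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\bf The Number of Batches Needed to Reach the Sphere Bound
in the R\'enyi-Ulam Liar Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the R\'enyi-Ulam liar game with $q$ rounds and $k$ lies, Paul wins if
at most one of $n$ elements survives. In the pathological liar game he wins
if at least one does. For fixed $k$, the threshold value of $n$ in each game
is known to be within a constant of the sphere bound
$S=2^q/\binom{q}{\leq k}$, provided that each question may depend on all
earlier answers. We determine, up to a constant factor, how much of this
adaptivity is needed, for every $k$ up to a fixed small fraction of $q$.
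Let $\Lambda=\log q/\log(q/k)$. If Paul asks his questions in
$\lfloor3\Lambda\rfloor$ batches, both thresholds are within $2^k$ of $S$.
With at most $\Lambda/3$ batches neither is, and the threshold of the
original game is $o(S)$. For codes correcting a small fraction $\rho$ of
errors with feedback between $b$ batches, the best rate falls short of the
Hamming bound by $\rho^{\Theta(b)}$. In contrast, $\log^*q+1$ batches bring
the pathological game within a factor $1+o(1)$ of $S$ whenever $k=o(q)$.
\end{abstract}

\section{Introduction}

We study two games played by Paul and Carole on the set
$[n]=\{1,\ldots,n\}$. In each of $q$ rounds Paul names a subset of $[n]$,
and Carole charges one lie either to all of its members or to all of its
non-members. An element {\em survives} as long as it has been charged at
most $k$ lies. In the {\em original liar game} of R\'enyi \cite{R61} and
Ulam \cite{U76}, Paul must end with at most one survivor. In the
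{\em pathological liar game} of Ellis and Yan \cite{EY04}, he must end with
at least one. We require Paul to submit his questions in at most $b$
{\em batches}, and he hears the answers to a batch only after submitting
all of it. Our main result, Theorem \ref{thm:main}, says that the number of
batches he needs in order to reach the sphere bound
$S=2^q/\binom{q}{\leq k}$ has order $\log q/\log(q/k)$.

For fixed $k$ and unlimited adaptivity, Spencer \cite{S92} located the
threshold of the original game within an additive constant of $S$. Ellis,
Ponomarenko and Yan \cite{EPY05} did the same for the pathological game, and
asked whether the two thresholds still meet asymptotically when there is no
adaptivity at all. The covering half of that question was recently settled
for every fixed $k$; see Liu \cite{L26} and the independent proofs cited
there. The packing half is open, and we do not settle it. We ask instead how
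much adaptivity is enough. For fixed $k$, two batches attain $(1+o(1))S$, by
work of Cicalese, Mundici and Vaccaro \cite{CM00,CMV02}, Dumitriu and
Spencer \cite{DS05}, and Ellis and Nyman \cite{EN09}. Less is known when $k$
grows. For $k=\lfloor\rho q\rfloor$ with $\rho<1/2$ and unlimited
adaptivity, Berlekamp \cite{B68} and Zigangirov \cite{Z76} showed that the
threshold of the original game has the same exponential growth rate as $S$
exactly when $\rho\leq(3-\sqrt5)/4$. Cooper and Ellis \cite{CE10} showed
that the threshold of the pathological game is $O(S\sqrt{\log\log q})$.
At rate zero, Gupta, Guruswami and Zhang \cite{GGZ23} showed that boundedly
many batches tolerate nearly as many lies as unlimited adaptivity does.

These results might suggest that a bounded number of batches always
suffices. We show that it does not. For $k=q^{1-\varepsilon}$ the number
needed has order $1/\varepsilon$, and for $k$ a small constant fraction of
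$q$ it has order $\log q$. If we ask for an additive error of $2^k$, the two
games behave alike, and one strategy serves for both. If we ask only for a
factor $1+o(1)$, they separate. The original game still needs the same order
of batches, while the pathological game needs only two as long as
$k=o(q/\log q)$.

Section \ref{sec:format} sets up the games and states the main theorem.
Section \ref{sec:weight} recalls the weight function and describes the ideal
states that Paul tries to follow. We give his strategy in Section
\ref{sec:upper} and Carole's in Section \ref{sec:lower}. Section
\ref{sec:fewer} treats what can be done with fewer batches when the error
may be $o(S)$. Section \ref{sec:codes} interprets the results for coverings,
packings and codes with feedback.

\section{The batch game format\label{sec:format}}

Logarithms are to base $2$. Throughout, $1\leq k\leq q$ and
$$\rho:=\frac kq,\qquad V:=\binom{q}{\leq k}=\sum_{i=0}^k\binom qi,
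\qquad S:=\frac{2^q}{V}.$$
We put $\binom mj=\binom{m}{\leq j}=0$ for $j<0$. Let
$Q_\ell=\{\mathrm Y,\mathrm N\}^\ell$, with Hamming distance $d$.

The {\em slack} of an element is $k$ minus the number of lies charged to it.
The {\em state} of the game records how many survivors have each slack.
Following \cite{S92}, a survivor of slack $0$ is a {\em penny}. We call the
other survivors {\em heavy}. To ask a batch of $\ell$ questions is to give
each survivor $x$ a word $c(x)\in Q_\ell$, namely the list of truthful
answers for $x$. Carole replies with some $y\in Q_\ell$, and the slack of
$x$ drops by $d(c(x),y)$.

\begin{defn}
In a {\em $b$-batch game} Paul asks his $q$ questions in at most $b$
batches. The length and the words of a batch may depend on the replies to
earlier batches.\\
(i) $F_k(q;b)$ is the largest $n$ for which Paul can win the $b$-batch
original game.\\
(ii) $F^*_k(q;b)$ is the least $n$ for which he can win the $b$-batch
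pathological game.
\end{defn}

Paul may always add imaginary elements in the original game, and he may
always ignore elements in the pathological game. Taking $b=q$ removes the
restriction on him, and the results of \cite{S92} and \cite{EPY05} read as
follows.

\begin{thm}[Spencer; Ellis, Ponomarenko and Yan]\label{thm:old}
For each fixed $k$ there is a constant $C_k$ such that, for all large $q$,
$$S-C_k\ \leq\ F_k(q;q)\ \leq\ S\ \leq\ F_k^*(q;q)\ \leq\ S+C_k.$$
\end{thm}

We prove part (i) of our main theorem in Section \ref{sec:upper} and part
(ii) in Section \ref{sec:lower}. Neither proof uses Theorem \ref{thm:old}.

\begin{thm}\label{thm:main}
There is an absolute constant $\rho_0>0$ such that the following holds
whenever $1\leq k\leq\rho_0q$. Let $\Lambda=\log q/\log(q/k)$.
\begin{enumerate}
\item[(i)] If $b\geq\lfloor3\Lambda\rfloor$, then
$$S-2^k\ <\ F_k(q;b)\ \leq\ S\ \leq\ F_k^*(q;b)\ <\ S+2^k.$$
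\item[(ii)] If $1\leq b\leq\Lambda/3$, then
$$F_k(q;b)\ \leq\ 2^{-q^{1/4}}S\qquad\mbox{and}\qquad
F_k^*(q;b)\ \geq\ S+2^{q/2}.$$
\end{enumerate}
\end{thm}

In particular, Theorem \ref{thm:old} holds with $C_k=2^k$ and only three
batches, and three batches suffice for all $k<q^{1/4}$ when $q$ is large.
In the whole range of Theorem \ref{thm:main}, the error $2^k$ is
exponentially smaller than $S$. The value of $\rho_0$ given by our proof is
very small, and we have not tried to optimize it.

\section{The weight function and ideal states\label{sec:weight}}

With $m$ rounds left, an element of slack $j$ has {\em $m$-weight}
$\binom{m}{\leq j}$. The weight of a set of elements is the sum of their
weights. This function and the next lemma are due to Berlekamp \cite{B68}.

\begin{lem}[Conservation of weight]\label{lem:conserve}
Suppose a batch reduces the number of rounds left from $m$ to $m'$. Then the
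$m$-weight of any set of elements equals the sum, over all replies, of its
$m'$-weight after the reply. Hence, for any strategy, the numbers of
survivors of the $2^q$ complete reply sequences add up to $nV$, and
$F_k(q;b)\leq S\leq F_k^*(q;b)$.
\end{lem}
\begin{proof}
For one element the first claim is the identity
$\binom{m}{\leq j}=\sum_i\binom{m-m'}{i}\binom{m'}{\leq j-i}$.
The second follows by iteration, since every survivor has $0$-weight $1$.
\end{proof}

Suppose Paul could start with exactly $S$ elements and split every slack
class in half in every round. With $m$ rounds left, the number of elements
of slack $j\geq0$ would be
$$\nu_j(m):=\frac{2^m}{V}\binom{q-m}{k-j}.$$
We call this the {\em ideal state}. For a batch of length $\ell=m-m'$, we
also need the part of the next ideal state that comes from heavy elements,
\begin{equation}\label{eqn:plus}
\nu_j^+(m,m'):=2^{-\ell}\sum_{i\geq1}\binom{\ell}{i-j}\nu_i(m).
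\end{equation}

We use the standard bound $\binom{m}{\leq\alpha m}\leq2^{H(\alpha)m}$ for
$\alpha\leq1/2$, where $H$ is the binary entropy function. Note that
$H(1/10)<0.47$ and $H(1/20)<0.29$. For $\rho\leq1/4$ we also have
\begin{equation}\label{eqn:V}
2^k\leq V\leq(e/\rho)^k,\qquad
V\leq\frac{1-\rho}{1-2\rho}\binom qk\leq\frac32\binom qk.
\end{equation}

\begin{lem}\label{lem:ideal}
Let $0\leq m'<m\leq q$.
\begin{enumerate}
\item[(a)] $\sum_j\nu_j(m)\binom{m}{\leq j}=2^m$.
\item[(b)] $\nu_j^+(m,m')=\nu_j(m')$ for $j\geq1$, and
$$\sum_{j\geq0}\nu_j^+(m,m')\binom{m'}{\leq j}
=2^{m'}\bigl(1-2^{-m}\nu_0(m)\bigr).$$
\item[(c)] If $\rho\leq1/4$ and $m\leq q/4$, then
$\nu_j(m)\leq2^m(2\rho)^j$ and $\nu_0(m)\geq\frac23\,2^m(1-2\rho)^m$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is Vandermonde's identity. By the same identity, including the term
$i=0$ in (\ref{eqn:plus}) would give $\nu_j(m')$. That term is zero for
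$j\geq1$ and is $2^{-\ell}\nu_0(m)$ for $j=0$, which proves (b). For (c),
we have $\nu_0(m)\leq2^m$, and for $j<k$,
$$\frac{\nu_{j+1}(m)}{\nu_j(m)}=\frac{k-j}{q-m-k+j+1}\leq2\rho.$$
Finally,
$\binom{q-m}{k}/\binom qk=\prod_{i<m}\bigl(1-\frac{k}{q-i}\bigr)
\geq(1-2\rho)^m$, and we apply (\ref{eqn:V}).
\end{proof}

We say that Paul plays {\em perfectly} from a state if exactly one element
survives at the end, whatever Carole replies. The following example, which
uses the method of \cite{CM00}, shows how pennies make this possible.

\begin{exmp}
Let $q=90$ and $k=2$, so that $V=2^{12}$ and $S=2^{78}$. There is no perfect
code with these parameters \cite[Chapter 6]{MS77}, but Paul can play
perfectly with $n=S$ in two batches. He first gives the elements distinct
words of length $78$. Every reply leaves one element of slack $2$, $78$ of
slack $1$, and $3003$ pennies. The shortened Hamming code of length $12$ has
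$256$ words, at most $22$ of which have weight $3$. Paul gives its zero word
to the element of slack $2$, and distinct codewords of weight at least $4$
to the elements of slack $1$. The corresponding balls are disjoint and fill
$79+78\cdot13=1093$ points of $Q_{12}$. The other $3003$ points go to the
pennies.
\end{exmp}

\section{Perfect play in few batches\label{sec:upper}}

Paul's strategy has two opening batches, then a sequence of batches whose
lengths shrink geometrically, and then a last batch. In each batch after the
first he places the heavy elements so that no reply is overweight, and he
makes up the differences with pennies. Balancing with pennies is Spencer's
idea \cite{S92}. The even splitting in the opening and the form of the last
batch follow \cite{CMV02,DS05,EN09}, and shrinking a list of candidates in
successively shorter blocks goes back to Ahlswede \cite{A71}. The new point
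is that a single batch can keep every reply close to the ideal state while
also keeping the elements of large slack apart.

In this section $\rho\leq\rho_0$. Put
$$D=\lceil\rho^{-1/3}\rceil,\qquad M=\lfloor\rho^{-2/5}\rfloor,\qquad
r=\left\lfloor\frac{\log k}{\log D}\right\rfloor,$$
and let $m_i=MD^{r-i}$ for $0\leq i\leq r$. These will be the numbers of
rounds left after batches $2,3,\ldots,r+2$. We take $\rho_0$ so small that
$$100\leq D\leq M,\qquad 2\sqrt\rho\,D\leq1,\qquad
M/D\geq20\log(e/\rho).$$
Below we decrease $\rho_0$ finitely many more times, independently of $q$
and $k$. In particular, $M$ may be assumed to exceed any absolute constant.
Since $D^r\leq k<D^{r+1}$, the first estimate in (\ref{eqn:V}) gives
\begin{equation}\label{eqn:m0}
m_0\leq\rho^{3/5}q\leq q/4,\qquad 2^k\leq V\leq2^{m_0/20}.
\end{equation}

\begin{defn}
A state is {\em $m$-regular} if its $m$-weight is $2^m$, and either it has
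at most one heavy element or both of the following hold.
\begin{enumerate}
\item[(a)] Every slack is at most $m/20$.
\item[(b)] The heavy elements can be divided into {\em ordinary} and
{\em exceptional} ones so that at most $2^{m/3}$ are exceptional and, for
each $j\geq1$, at most $(1+2^{-m/10})\nu_j(m)$ ordinary elements have slack
$j$.
\end{enumerate}
\end{defn}

We treat the last batch first.

\begin{lem}\label{lem:last}
Paul can play perfectly in one batch from an $m$-regular state if it has at
most one heavy element, or if $6\leq m\leq M$.
\end{lem}
\begin{proof}
It suffices to give the heavy elements words in $Q_m$ such that the balls
around these words, with radii equal to the slacks, are disjoint. The weight
is $2^m$, so the number of points outside the balls then equals the number
of pennies, and Paul puts one penny on each such point.

This is trivial with at most one heavy element. Otherwise, place the
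exceptional elements first, and then the ordinary elements in order of
nonincreasing slack. After placing an exceptional element, forbid the ball
of radius $m/10$ around its word. After placing an ordinary element of slack
$i$, forbid the ball of radius $2i$. Any assignment that avoids the
forbidden words has the required property. By Lemma \ref{lem:ideal}(c), the
forbidden fraction of $Q_m$ never exceeds
$$2^{(1/3+0.47-1)m}+2\sum_{i\geq1}(2\rho)^i(m+1)^{2i}.$$
The first term is less than $1/2$. So is the second when $\rho_0$ is small,
because $2\rho(M+1)^2\leq8\rho^{1/5}$. Thus a word is always available.
\end{proof}

The next lemma says what is required of the heavy elements in the earlier
batches.

\begin{lem}\label{lem:pennies}
Let $M\leq m'<m\leq q$ and suppose $\nu_0(m)\geq2^{m-m'/20}$. Let $X$ be a
set of heavy elements with words in $Q_{m-m'}$. Suppose that after each
reply, either
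\begin{enumerate}
\item[(A)] at most one element of $X$ survives, or
\item[(B)] all survivors from $X$ have slack at most $m'/20$, and for each
$j\geq0$ the number with slack $j$ is at most
$(1+2^{-m'/10})\nu_j^+(m,m')+2^{m'/4}$.
\end{enumerate}
Then $X$ has $m$-weight at most $2^m$. If pennies are added to make the
weight $2^m$, they can be given words so that every reply leads to an
$m'$-regular state.
\end{lem}
\begin{proof}
Let $W(y)$ be the $m'$-weight of $X$ after the reply $y$. In case (A),
$W(y)\leq2^{m'}$. In case (B), Lemma \ref{lem:ideal}(b) gives
$$W(y)\leq(1+2^{-m'/10})(1-2^{-m'/20})2^{m'}
+\Bigl(\frac{m'}{20}+1\Bigr)2^{m'/4}\,2^{0.29m'},$$
which is at most $2^{m'}$ because $m'\geq M$ is large. By Lemma
\ref{lem:conserve}, the weight of $X$ is $\sum_yW(y)\leq2^m$, and the number
of pennies added is $\sum_y(2^{m'}-W(y))$. Give the word $y$ to exactly
$2^{m'}-W(y)$ of them. A penny survives only when the reply is its own word,
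so every reply leaves weight exactly $2^{m'}$.

All heavy survivors come from $X$, so in case (A) the new state is regular.
In case (B), declare as many heavy survivors ordinary as the definition
permits. Since $\nu_j^+(m,m')=\nu_j(m')$ for $j\geq1$, at most
$(m'/20)(2^{m'/4}+1)\leq2^{m'/3}$ are left as exceptional.
\end{proof}

We need a form of the Chernoff bound. Let $Z$ be a sum of indicator
variables. Suppose the $i$th equals $1$ with probability at most $p_i$,
whatever the values of the earlier ones, and that $\sum p_i\leq\mu$. For
$\lambda>0$ we have $\mathbb E(1+\lambda)^Z\leq e^{\lambda\mu}$ and
$\ln(1+\lambda)\geq\lambda/(1+\lambda)$. So by Markov's inequality, for
$B\geq0$,
\begin{equation}\label{eqn:tail}
\Pr\bigl[Z\geq(1+\lambda)(\mu+B)\bigr]\leq e^{-\lambda B}.
\end{equation}

\begin{lem}\label{lem:shrink}
Let $0\leq h<r$. From any $m_h$-regular state, Paul has a batch of length
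$m_h-m_{h+1}$ after which the state is $m_{h+1}$-regular.
\end{lem}
\begin{proof}
Write $m=m_h$, $m'=m/D$, $\ell=m-m'$ and $t=\lfloor m'/20\rfloor$. By Lemma
\ref{lem:ideal}(c),
$$2^{-m}\nu_0(m)\geq\tfrac23(1-2\rho)^{Dm'}\geq2^{-m'/20},$$
since $\rho D$ is small and $m'\geq M$ is large. It remains to give the
heavy elements words satisfying the hypothesis of Lemma \ref{lem:pennies}.
We may assume there are at least two heavy elements.

Place the exceptional elements first, and then the ordinary elements in
order of nonincreasing slack. Each receives a word of $Q_\ell$ chosen
uniformly at random from those not yet forbidden. After placing an
exceptional element, forbid the ball of radius $m/10$ around its word. After
placing an ordinary element of slack $i$, forbid the ball of radius
$2i-t-1$. This ball is empty when $2i\leq t$.

\smallskip
{\bf Claim 1.} The forbidden fraction of $Q_\ell$ never exceeds $2^{-m'}$.

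Since $\ell\geq0.99m$, the exceptional elements forbid a fraction at most
$$2^{(1/3+0.47-0.99)m}\leq2^{-m'-1}.$$
For the ordinary elements, let $z=2\sqrt\rho$ and use the bound
$\binom{\ell}{\leq u}\leq z^{-u}(1+z)^\ell$, valid for every integer $u$.
They forbid a fraction at most
\begin{align*}
2^{-\ell}\sum_{i\geq1}2\cdot2^m(2\rho)^i\binom{\ell}{\leq2i-t-1}
&\leq2^{m'+1}e^{zm}z^{t+1}\sum_{i\geq1}(2\rho/z^2)^i\\
&\leq2\bigl(2e\,z^{1/20}\bigr)^{m'}.
\end{align*}
Here we used $2\rho/z^2=1/2$, $zm=zDm'\leq m'$ and $t+1\geq m'/20$. The
last expression is at most $2^{-m'-1}$ when $\rho_0$ is small.

\smallskip
{\bf Claim 2.} If two or more of the placed elements survive a reply, then
all of these survivors are ordinary and have new slack at most $t$.

Suppose two elements of slacks $i\geq i'$ have words at distance $\delta$.
By the triangle inequality, their new slacks add up to at most
$i+i'-\delta$. If one of them is exceptional, then $\delta>m/10\geq i+i'$,
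so they cannot both survive. If both are ordinary, then $\delta\geq2i-t$,
so their new slacks add up to at most $t$.

\smallskip
{\bf Claim 3.} With positive probability, for every reply $y$ and every
$0\leq j\leq t$, the number $Z_{y,j}$ of ordinary elements with new slack
$j$ is at most $(1+2^{-m'/10})\nu_j^+(m,m')+2^{m'/4}$.

By Claim 1, whatever the earlier choices were, an ordinary element of slack
$i$ is counted by $Z_{y,j}$ with probability at most
$2^{-\ell}\binom{\ell}{i-j}/(1-2^{-m'})$. By (\ref{eqn:plus}), these bounds
add up to at most
$$\mu=\frac{1+2^{-m/10}}{1-2^{-m'}}\,\nu_j^+(m,m').$$
Apply (\ref{eqn:tail}) with $\lambda=2^{-m'/8}$ and $B=2^{m'/4-1}$. Since
$m\geq100m'$ and $m'$ is large, $(1+\lambda)(\mu+B)$ is at most the claimed
bound. So the bound fails with probability at most $\exp(-2^{m'/8-1})$.
There are at most $2^m$ pairs $(y,j)$, and $m=Dm'\leq(m')^2$. The union
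bound proves the claim.

\smallskip
By Claims 2 and 3, some assignment satisfies (A) or (B) for every reply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $n$ be a multiple of $2^k$ with $n<S+2^k$. In the first batch Paul gives
each word of $Q_k$ to $n/2^k$ elements. Every reply leaves exactly
$(n/S)\nu_j(q-k)$ elements of slack $j$, for each $j$. The total weight is
$(n/S)2^{q-k}$.

The second batch has length $\ell=q-k-m_0$. Paul spreads each class of heavy
elements of equal slack as evenly as possible over $Q_\ell$. A word then
receives at most $2^{-\ell}(n/S)\nu_i(q-k)+1$ elements of slack $i$. So
after any reply, the number of these elements with new slack $j$ is at most
$$\frac nS\,\nu_j^+(q-k,m_0)+V.$$
By (\ref{eqn:m0}), we have
$$\frac nS\leq1+2^{k-q}V\leq1+2^{-m_0/10},\qquad V\leq2^{m_0/4},\qquad
k\leq\frac{m_0}{20},$$
and also $2^{k-q}\nu_0(q-k)=1/V\geq2^{-m_0/20}$. Hence Lemma
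\ref{lem:pennies} applies with $m=q-k$ and $m'=m_0$. In particular, the
heavy elements have weight at most $2^{q-k}$.

Before asking the second batch, Paul makes the total weight exactly
$2^{q-k}$. If $n\leq S$ he adds imaginary pennies, and if $n\geq S$ he
ignores some real ones. By Lemma \ref{lem:pennies} he reaches an
$m_0$-regular state. By Lemma \ref{lem:shrink} he reaches an $M$-regular
state in $r$ more batches, and by Lemma \ref{lem:last} he finishes perfectly
in one more.

Thus he wins the original game for $n=2^k\lfloor S/2^k\rfloor$ and the
pathological game for $n=2^k\lceil S/2^k\rceil$. The number of batches is
$$r+3\ \leq\ \frac{3\log k}{\log(1/\rho)}+3\ =\ 3\Lambda.$$
The two middle inequalities of the theorem are in Lemma \ref{lem:conserve}.
\end{proof}

\section{A lower bound on the number of batches\label{sec:lower}}

The following theorem bounds what Paul can achieve with any given number of
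batches.

\begin{thm}\label{thm:lower}
If $1\leq k\leq q/4$ and $b\geq1$, then
$$F_k(q;b)\ \leq\ 3(q+1)^b\,2^{-\rho^{2b}q/4}\,S.$$
\end{thm}

The idea is that Carole keeps alive a nearly full class of elements of equal
slack. In every batch two of them receive words that are close together. To
separate such a pair later, Paul must hold back a fraction $\rho^2$ of his
remaining questions, and so he can never finish. We need two lemmas. The
first rests on the familiar strategy for two elements \cite{B68}, and the
second is the argument of Elias and Bassalygo (see
\cite[Chapter 17]{MS77}).

\begin{lem}\label{lem:two}
Suppose Paul follows a winning strategy for the original game and asks a
batch that leaves $m'$ rounds. Then any two elements of slack $j$ receive
words at distance at least $2j+1-m'$.
\end{lem}
\begin{proof}
Suppose the distance is $\delta\leq2j-m'$. Carole replies with a word at
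distances $\lceil\delta/2\rceil$ and $\lfloor\delta/2\rfloor$ from the two
words. Both elements survive, and their slacks add up to at least $m'$. When
a later question does not separate them, she charges neither. When it does,
she charges one that has positive slack. The sum of the slacks stays at
least the number of rounds left, so both elements survive to the end.
\end{proof}

\begin{lem}\label{lem:elias}
Let $m\geq1$. If $N\binom mw\geq(m+1)2^m$, then any list of $N$ words in
$Q_m$ has two entries at distance at most $2w-2w^2/m+1/2$.
\end{lem}
\begin{proof}
By averaging, some point is at distance exactly $w$ from $L\geq m+1$
entries. Suppose $a_i$ of these differ from that point in coordinate $i$, so
that $\sum a_i=Lw$. Their pairwise distances add up to
$\sum a_i(L-a_i)\leq L^2w(1-w/m)$, by convexity. The average distance is
therefore at most $2w(1-w/m)(1+1/m)$. Now use $2w(1-w/m)\leq m/2$.
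\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $s=\lfloor\rho^{2b}q/4\rfloor$. If $s=0$, the theorem follows from
$F_k(q;b)\leq S$, so assume $s\geq1$. By (\ref{eqn:V}), it is enough to
derive a contradiction from a winning $b$-batch strategy with
$$n\binom qk\geq(q+1)^b2^{q-s}.$$

We show by induction on $i=0,\ldots,b-1$ that Carole can reply to the first
$i$ batches so that $m$ rounds remain and $N$ elements have slack $j$, where
\begin{equation}\label{eqn:invariant}
m\geq\rho^{2i}q,\qquad
\Bigl|\frac jm-\rho\Bigr|\leq\sum_{l=1}^i\frac{1}{\rho^{2l}q},\qquad
N\binom mj\geq(q+1)^{b-i}2^{m-s}.
\end{equation}
This holds for $i=0$. Assume it for $i$, and suppose Paul's next batch
leaves $m'$ rounds.

Since $\rho^{2b}q\geq4$, the sum in (\ref{eqn:invariant}) is at most
$\rho^2/(4(1-\rho^2))\leq\rho/15$. Also $s\leq\rho^2m/4$. Hence
$w:=j+s\leq(4/15+1/64)m<m/3$. In this range consecutive binomial
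coefficients at least double, so
$$N\binom mw\geq2^sN\binom mj\geq(m+1)2^m.$$
Pad the words of the $N$ elements to length $m$ with a common suffix.
Lemmas \ref{lem:two} and \ref{lem:elias} give
$2j+1-m'\leq2w-2w^2/m+1/2$, and therefore
\begin{equation}\label{eqn:holdback}
m'\ \geq\ \frac{2j^2}{m}-2s\ \geq\
\Bigl(2\bigl(\tfrac{14}{15}\bigr)^2-\tfrac12\Bigr)\rho^2m\ \geq\ \rho^2m.
\end{equation}
If $i=b-1$, then rounds remain after the $b$th batch, which is the desired
contradiction.

Suppose instead that $i<b-1$, and let $\ell=m-m'$. Comparing consecutive
terms shows that the largest term of
$\binom mj=\sum_{u=0}^j\binom{m'}{u}\binom{\ell}{j-u}$ occurs at
$$j'=\left\lfloor\frac{(j+1)(m'+1)}{m+2}\right\rfloor.$$
We have
$$\frac{(j+1)(m'+1)}{m+2}-\frac{jm'}{m}
=\frac{m+j(m-m')+m'(m-j)}{m(m+2)}\in(0,1),$$
so $|j'/m'-j/m|\leq1/m'$. By averaging, Carole has a reply that leaves
$N'\geq2^{-\ell}\binom{\ell}{j-j'}N$ of the $N$ elements with slack $j'$.
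Then
$$N'\binom{m'}{j'}\ \geq\ \frac{2^{-\ell}N}{q+1}\binom mj\ \geq\
(q+1)^{b-i-1}2^{m'-s}.$$
With (\ref{eqn:holdback}), this proves (\ref{eqn:invariant}) for $i+1$.
\end{proof}

The bound passes to the pathological game because a very economical covering
is almost a packing.

\begin{lem}\label{lem:transfer}
If Paul can win the $b$-batch pathological game with $n$ elements, then
$F_k(q;b)\geq n-V(n-S)$.
\end{lem}
\begin{proof}
Fix a winning strategy. For each complete reply sequence, mark all but one
of its survivors. By Lemma \ref{lem:conserve}, at most $nV-2^q=V(n-S)$
elements are marked. The same strategy wins the original game on the
unmarked elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $b\leq\Lambda/3$, then $\rho^{2b}q\geq q^{1/3}$ and $b\leq\log q$. Since
$q\geq1/\rho_0$ is large, Theorem \ref{thm:lower} gives
$F_k(q;b)\leq2^{-q^{1/4}}S\leq S/2$. Apply Lemma \ref{lem:transfer} with
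$n=F_k^*(q;b)\geq S$. It gives $V(n-S)\geq S/2$. By (\ref{eqn:m0}),
$V\leq2^{q/80}$, and so $n-S\geq2^{q-1}/V^2\geq2^{q/2}$.
\end{proof}

\section{Asymptotics with fewer batches\label{sec:fewer}}

We now allow an error of $o(S)$. By Theorem \ref{thm:main}(ii), this does
not change the order of the number of batches in the original game. In the
pathological game it changes it greatly. Write $\log^{(i)}$ for the $i$-fold
iterated logarithm, and $\log^*q$ for the least $i$ with
$\log^{(i)}q\leq1$.

\begin{thm}\label{thm:cover}
Let $q\to\infty$ and $1\leq k=o(q)$. Then $F_k^*(q;b)=(1+o(1))S$ in each of
the following cases:
\begin{enumerate}
\item[(i)] $b\geq2$ is fixed and $k=o(q/\log^{(b-1)}q)$;
\item[(ii)] $b=\log^*q+1$.
\end{enumerate}
\end{thm}

The reason is that Paul may now disregard the elements of large slack. The
proof repeats the usual random choice of a covering code on shorter and
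shorter lengths.

\begin{lem}\label{lem:cover}
Let $\rho\leq1/100$ and $b\geq2$. Let $q=a_0>a_1>\cdots>a_{b-1}=a$ be
integers with $a_i\geq4\log a_{i-1}+4$. Paul can win the $b$-batch
pathological game if
$$n\bigl(1-(a+2)\rho-26\cdot2^{-a/8}\bigr)\geq S.$$
\end{lem}
\begin{proof}
Let $\mathcal E$ be the family of $k$-subsets of the $q$ rounds that contain
none of the last $a$ rounds, and at most $a_i/10$ of the last $a_i$ rounds
for each $i\geq1$. A uniformly random $k$-subset violates the first
condition with probability at most $a\rho$. With
$v=\lfloor a_i/10\rfloor+1$, it violates the condition for $i$ with
probability at most
$$\binom{a_i}{v}\rho^v\leq(10e\rho)^v\leq2^{-a_i/8}.$$
Now $\sum_{i\geq1}2^{-a_i/8}\leq13\cdot2^{-a/8}$, and
$\binom qk\geq(1-2\rho)V$. So the hypothesis implies
\begin{equation}\label{eqn:start}
n|\mathcal E|\prod_{i=1}^{b-1}(1-2^{-a_i/8})\geq2^q.
\end{equation}

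Batch $i$ will leave $a_i$ rounds. After it, let $u_i(x)$ be the number of
members of $\mathcal E$ that agree, on the rounds played so far, with the
set of rounds in which $x$ was charged. Put $U_i=2^{-a_i}\sum_xu_i(x)$.
Then $U_0=n|\mathcal E|/2^q$, and $u_i(x)\leq2^{a_i/2}$ for $i\geq1$.

Suppose $U_{i-1}\geq1$, and choose the words of batch $i$ independently and
uniformly. For a fixed reply, $U_i$ is a sum of independent variables in
$[0,2^{-a_i/2}]$, and its mean is $U_{i-1}$. By the Chernoff bound,
$$\Pr\bigl[U_i<(1-2^{-a_i/8})U_{i-1}\bigr]
\leq\exp(-2^{a_i/4-1})\leq e^{-a_{i-1}}.$$
There are at most $2^{a_{i-1}}$ replies, so some choice of words avoids this
event for all of them. By (\ref{eqn:start}), Paul can thus keep $U_i\geq1$
up to $i=b-1$. At that point each $u_i(x)$ is $0$ or $1$, and it is $1$ only
for survivors. So at least $2^a$ elements survive, and in the last batch
Paul gives every word of $Q_a$ to a survivor.
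\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Take $a=\lceil8\log^{(b-1)}q\rceil+40$ in case (i), and
$a=\lceil\rho^{-1/2}\rceil$ in case (ii). In both cases $a\to\infty$,
$a\rho\to0$, and $a\geq8\log^{(b-1)}q+40$ for large $q$. Starting from
$a_0=q$, set
$$a_i=\max\{a,\ \lceil4\log a_{i-1}\rceil+4\}$$
until the value $a$ is reached. The sequence is strictly decreasing for
large $q$. For $x\geq1$ we have $4\log(8x+40)+5\leq8\log x+40$. So by
induction $a_i\leq\max\{a,\,8\log^{(i)}q+40\}$, and $a$ is reached within
$b-1$ steps. Now apply Lemma \ref{lem:cover}.
\end{proof}

For the original game with fixed $k$, two batches are known to suffice. We
show that the second batch can be very short.

\begin{thm}\label{thm:short}
Fix $k$ and let $q\to\infty$. Paul can win the original game with
$n=(1-o(1))S$ in two batches, the second of which has
$\lceil9\log\log q\rceil$ questions.
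\end{thm}
\begin{proof}
Let $m=\lceil9\log\log q\rceil$, $\ell=q-m$ and $\varepsilon=2^{-m/10}$.
Identify $Q_\ell$ with $\mathbb F_2^\ell$, and let $C$ be a maximal linear
code of minimum distance at least $2k+1$. By maximality, every coset of $C$
contains a word of weight at most $2k$, so there are at most $q^{2k}$
cosets. Choose $\lfloor(1-\varepsilon)S/|C|\rfloor$ cosets independently and
uniformly. Use their words, with multiplicity, as the first batch. Since
$|C|\leq2^\ell/\binom{\ell}{\leq k}=o(S)$, the number of elements is
$(1-o(1))S$.

Fix a reply $y$. Each chosen coset contributes at most one survivor. So the
number of survivors of slack $j$ is a sum of independent indicators, with
mean at most $(1-\varepsilon)\nu_j(m)$. By (\ref{eqn:tail}) with
$\lambda=2^{-m/8}$ and $B=2^{m/4-1}$, this number is at most
\begin{equation}\label{eqn:short}
(1-\varepsilon/2)\nu_j(m)+2^{m/4},
\end{equation}
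except with probability at most $\exp(-\frac12(\log q)^{9/8})$. The state
depends only on the coset of $y$, so there are at most $(k+1)q^{2k}$ events
to avoid. Hence some choice of cosets satisfies (\ref{eqn:short}) for all
$y$ and $j$.

By Lemma \ref{lem:ideal}(a), every reply then leaves weight at most
$$(1-\varepsilon/2)2^m+(k+1)2^{m/4}(m+1)^k\leq2^m.$$
For large $q$, adding imaginary pennies makes the state $m$-regular, and
$6\leq m\leq M$. Paul finishes by Lemma \ref{lem:last}.
\end{proof}

\section{Batch strategies, coverings and packings\label{sec:codes}}

Given a strategy for Paul, each element determines the set of complete reply
sequences that it survives. Ellis, Ponomarenko and Yan \cite{EPY05}
characterized these subsets of $Q_q$, which they call quasiballs. Paul wins
the original game when the quasiballs are disjoint, and the pathological
game when they cover $Q_q$. With one batch they are Hamming balls, so
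$F_k(q;1)$ and $F_k^*(q;1)$ are the optimal sizes of error-correcting codes
and covering codes. In general, $F_k(q;b)$ is the largest number of messages
that can be sent in $q$ bits against $k$ errors, if on $b-1$ occasions the
sender is shown what has been received.

With unlimited feedback and a small error fraction $\rho$, the best rate is
the Hamming bound $1-H(\rho)$ \cite{B68,Z76}. No fixed number of batches
attains this rate, and the shortfall is exponential in that number.

\begin{cor}
Fix $0<\rho\leq\rho_0/2$ and $b\geq3$. As $q\to\infty$,
$$\frac{\rho^{2b}}{4}-o(1)\ \leq\
1-H(\rho)-\frac1q\log F_{\lfloor\rho q\rfloor}(q;b)\ \leq\
(2\rho)^{b/5}+o(1).$$
\end{cor}
\begin{proof}
Let $k=\lfloor\rho q\rfloor$, so that $\log S=(1-H(\rho)+o(1))q$. The first
inequality follows from Theorem \ref{thm:lower}.

For the second, let $\gamma=(2\rho)^{b/5}$ and
$q'=\lfloor(1-\gamma)q\rfloor$, so that $k/q'\leq2\rho$. Paul plays the
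first $b-1$ batches of the strategy of Section \ref{sec:upper} for the
$q'$-round game. This handles more than $2^{q'-q}S-2^k$ elements. For large
$q$ we have $b-3\leq r$, and he reaches an $m$-regular state with
$$m=m_{b-3}\leq(2\rho)^{3/5+(b-3)/3}q'\leq\gamma q.$$
He has $m+q-q'\geq2m$ questions left. If at most one element is heavy, he
finishes by Lemma \ref{lem:last}. Otherwise there are at most $2^m$
survivors, all of slack at most $m/20$. Since
$2^m\binom{2m}{\leq m/10}<2^{2m}$, he can greedily give them words of length
$2m$ at pairwise distance greater than $m/10$. This last batch wins.
\end{proof}

Three questions remain. The first is the best constant in front of
$\Lambda$. Our strategy separates words by a greedy argument of
Gilbert-Varshamov type, while our lower bound uses the Elias-Bassalygo
argument, so closing the gap may require new information about ordinary
codes. The second is whether the number of batches in Theorem
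\ref{thm:cover}(ii) must be unbounded. The third is the packing half of the
question in \cite{EPY05}: is $F_k(q;1)\sim S$ for every fixed $k$? By
Theorem \ref{thm:short}, the answer becomes yes once $O(\log\log q)$ of the
$q$ questions may depend on the answers to the others.

\end{document}
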